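\documentclass[11pt]{article}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand\E{\mathbb{E}}
\newcommand\F{\mathbb{F}}
\newcommand\norm[1]{\| #1 \|}
\newcommand\inner[2]{\langle{#1},{#2}\rangle}
\newcommand\eps{\varepsilon}
\newcommand\var{\mathsf{var}}
\renewcommand\geq{\geqslant}
\renewcommand\leq{\leqslant}
\providecommand{\sqbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand\Gr{\sqbinom{\F_2^n}{\ell}}

\title{A Short Proof of the FKN Theorem for the Binary Grassmann Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Filmus, Li and Minzer showed that if $\ell$ and $n-\ell$ are large and $f\colon\Gr\to\{0,1\}$ is close to degree $1$, then $f$ or $1-f$ is close to a sum of indicators of points and hyperplanes. Their proof rests on the classification of Boolean degree $1$ functions and on a global hypercontractivity theorem. We give a short, self-contained proof, based on one linear relation and one fourth moment computation. It also shows that the error in the conclusion is linear in the error in the hypothesis, a possibility which they left open.
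\end{abstract}

\section{Introduction}
The theorem of Friedgut, Kalai and Naor~\cite{FKN} says that a Boolean function on the hypercube with almost all of its Fourier weight on levels $0$ and $1$ is nearly determined by a single coordinate. Versions of it are known for many other domains, including the slice and the biased cube~\cite{Fil16,DFH}. This paper concerns the \emph{Grassmann scheme} $\Gr$, whose elements are the $\ell$-dimensional subspaces of $\F_2^n$. Low degree functions on this domain are central to the work on $2$-to-$2$ games~\cite{DKKMS,KMS}, and they also appear in the testing of Reed--Muller codes~\cite{KM}.

Filmus, Li and Minzer~\cite{FLM} recently proved an FKN theorem for the Grassmann scheme. Our purpose is to give a simpler proof of their theorem, from first principles.

\subsection{The Degree Decomposition}
Expectations, inner products and norms of functions on $\Gr$ refer to a uniformly random subspace $L$, and $\var(f)=\E[f^2]-\E[f]^2$. A \emph{point} is a non-zero vector of $\F_2^n$, which we identify with its span. A \emph{hyperplane} is a subspace of dimension $n-1$.

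\begin{definition}
The space $J_{\leq 1}$ of degree $1$ functions is spanned by the functions $L\mapsto 1_{x\in L}$, where $x$ ranges over the points. We write $P_{\leq 1}$ for the orthogonal projection onto it, and $P_{=1}f=P_{\leq 1}f-\E[f]$.
\end{definition}

The Boolean members of $J_{\leq 1}$ were classified by Filmus and Ihringer~\cite{FI19}; see also~\cite{Ihr24,Fil26}. For $\ell,n-\ell\geq 2$ they are $0$, $1_{x\in L}$, $1_{L\subseteq W}$ and $1_{x\in L}+1_{L\subseteq W}$ with $x\notin W$, together with their complements. Here $x$ is a point and $W$ is a hyperplane. We do not use this classification.

\subsection{Main Result}
Longer sums of such indicators can still be nearly Boolean. The theorem we prove says that they account for all approximate examples.

\begin{thm}[Filmus, Li and Minzer~\cite{FLM}]\label{thm:main}
For every $\delta>0$ there are $\eps>0$ and $T\in\mathbb{N}$ with the following property. Let $\ell,n-\ell\geq T$, and let $f\colon\Gr\to\{0,1\}$ satisfy $\norm{f-P_{\leq 1}f}_2^2\leq\eps\var(f)$. Then $\var(f)\leq\delta$, and for some set of points $\mathcal{X}$ and some set of hyperplanes $\mathcal{W}$ the function
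\begin{equation}\label{eq:g}
g(L)=\sum_{x\in\mathcal{X}}1_{x\in L}+\sum_{W\in\mathcal{W}}1_{L\subseteq W}
\end{equation}
satisfies $\norm{f-g}_2^2\leq\delta\var(f)$ or $\norm{(1-f)-g}_2^2\leq\delta\var(f)$. Moreover, the Boolean rounding $G=\min(g,1)$ satisfies $\norm{g-G}_2^2=O(\var(f)^2)$.
\end{thm}

In~\cite{FLM} the parameter $\eps$ is far smaller than any power of $\delta$, and the authors raise the possibility that $\delta=O(\eps)$ is the truth. With one more paragraph, our proof confirms this.

\begin{thm}\label{thm:linear}
For $0<\delta\leq 1$, Theorem~\ref{thm:main} holds with $\eps=\Omega(\delta)$ and $T=\log_2(1/\delta)+O(1)$.
\end{thm}

All implied constants in this paper are absolute.

\subsection{Proof Overview}
As in~\cite{FLM}, we first show that $f$ is nearly constant, and then find its structure at the scale of $\var(f)$.

\begin{lemma}\label{lem:coarse}
Let $\ell,n-\ell\geq 2$ and $f\colon\Gr\to\{0,1\}$, and put $\eta=\norm{f-P_{\leq 1}f}_2+2^{-\ell}+2^{-(n-\ell)}$. Then $\var(f)=O(\eta^{1/4})$.
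\end{lemma}

The corresponding step of~\cite{FLM} combines the exact classification, a compactness argument, random restrictions and the spectral gap of the Grassmann graph. We use a single linear relation instead. Between subspaces $K\subset U$ of dimensions $\ell-1$ and $\ell+1$ there are three $\ell$-dimensional subspaces. Let $s$ be the sum of $f$ over these three, and let $\mu_K,\mu_U$ be the averages of $f$ above $K$ and below $U$. If $f$ is close to degree $1$, then typically
\[
s\approx 2\mu_K+2\mu_U-\E[f].
\]
Fix $U$. Since $\mu_K\in[0,1]$, two values of $s$ can differ by $2$ or more only if the two values of $\mu_K$ are near $1$ and $0$. But then the values of $s$ are $3$ and $0$, which differ by too much. So $s$ essentially takes two consecutive values. As its three summands are almost pairwise independent, this forces $f$ to be nearly constant below $U$. By symmetry $f$ is nearly constant above $K$, and the relation becomes $3f\approx 4f-\E[f]$.

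For the second step we write down $g$ explicitly, by taking majorities.

\begin{lemma}\label{lem:round}
Let $\ell\geq 2$ and $n-\ell\geq 6$, and let $f\colon\Gr\to\{0,1\}$ have $\E[f]\leq 10^{-4}$. Define $g$ by~\eqref{eq:g}, where
\[
\mathcal{X}=\{x:\E[f(L)\mid x\in L]>1/2\},\qquad \mathcal{W}=\{W:\E[f(L)\mid L\subseteq W]>1/2\}.
\]
Then $\norm{f-g}_2^2\leq 10\norm{f-P_{\leq 1}f}_2^2$ and $\norm{g-G}_2^2\leq 300\var(f)^2$, where $G=\min(g,1)$.
\end{lemma}

The remainder $f-g$ is integer-valued, and its average on each point and each hyperplane is at most about $1/2$ in absolute value. A fourth moment computation shows that a small function of this kind has a tenth of its weight above degree $1$. Since $g$ has degree $1$, that weight is exactly $\norm{f-P_{\leq 1}f}_2^2$. The proof in~\cite{FLM} uses a level-$1$ inequality that applies only when all these averages are tiny, and excludes intermediate averages by a separate argument. Our constants are good enough to reach $1/2$, so no such argument is needed.

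\paragraph{Earlier work.}
The exact form of our linear relation is classical for Cameron--Liebler line classes~\cite{CL,Pen}; see~\cite{BDD} for higher dimensions. Bounding the level-$1$ weight through a fourth moment, computed over random matrices, is the method of~\cite{DKKMS,KMS,KM}. Lemma~\ref{lem:fourth} is a degree $1$ case of global hypercontractivity (see also~\cite{EKL}), which we prove directly. Rounding coefficients is a familiar device in sparse FKN theorems~\cite{Fil16,DFH}. Our second moment estimates for $g$ follow~\cite{FLM}. Filmus and Ihringer~\cite{FI26} have just described the Boolean functions of degree at most $d$. They too prove sparsity, identify the large coefficients, and finish by hypercontractivity, with sparsity coming from the density Hales--Jewett theorem. To our knowledge, the argument for Lemma~\ref{lem:coarse} and the linear bound of Theorem~\ref{thm:linear} are new.

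\section{Preliminaries}
Throughout, $2\leq\ell\leq n-2$. For a subspace $A$ with $\dim(A)\neq\ell$, let $d_A(L)$ be the indicator of the event that $A\subseteq L$ or $L\subseteq A$. For a real-valued function $f$, put
\[
\mu_A(f)=\E[f(L)\mid d_A(L)=1].
\]
Let $\mathcal{D}$ be the set of all points and hyperplanes. For a point $x$ and a hyperplane $W$,
\[
\E[d_x]=\frac{2^\ell-1}{2^n-1}\leq 2^{-(n-\ell)},\qquad \E[d_W]=\frac{2^{n-\ell}-1}{2^n-1}\leq 2^{-\ell}.
\]
The identities $\sum_x d_x=2^\ell-1$ and $d_W=1-2^{1-\ell}\sum_{x\notin W}d_x$ show that $J_{\leq 1}$ contains the constants and every $d_A$ with $A\in\mathcal{D}$. In particular $\inner{f}{d_A}=\inner{P_{\leq 1}f}{d_A}$, and so
\begin{equation}\label{eq:proj}
\mu_A(P_{=1}f)=\mu_A(f)-\E[f]\qquad\text{for all }A\in\mathcal{D}.
\end{equation}

\begin{claim}\label{claim:pairs}
For distinct $A,B\in\mathcal{D}$ we have $\E[d_Ad_B]\leq 3\,\E[d_A]\E[d_B]$. If both are points or both are hyperplanes, then $\frac12\E[d_A]\E[d_B]\leq\E[d_Ad_B]\leq\E[d_A]\E[d_B]$.
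\end{claim}
\begin{proof}
For two points $\mu_A(d_B)=\frac{2^\ell-2}{2^n-2}$, and for two hyperplanes $\mu_A(d_B)=\frac{2^{n-\ell}-2}{2^n-2}$. In both cases this lies between $\frac12\E[d_B]$ and $\E[d_B]$. For a point and a hyperplane, $\mu_W(d_x)\leq\frac{2^\ell-1}{2^{n-1}-1}\leq 3\,\E[d_x]$.
\end{proof}

Given $c\colon\F_2^n\to\mathbb{R}$ and a subspace $A$, write $c(A)=\sum_{x\in A}c(x)$.

\begin{claim}\label{claim:averages}
Every $h\in J_{\leq 1}$ with $\E[h]=0$ has the form $h(L)=c(L)$, where $c(0)=0$ and $\sum_x c(x)=0$. For a subspace $A$ of dimension $k$,
\[
\mu_A(h)=\frac{2^n-2^\ell}{2^n-2^k}\,c(A)\quad\text{if }k<\ell,\qquad\qquad
\mu_A(h)=\frac{2^\ell-1}{2^k-1}\,c(A)\quad\text{if }k>\ell.
\]
\end{claim}
\begin{proof}
Write $h=\sum_{x\neq 0}c(x)d_x$. All the $d_x$ have the same mean, so the coefficients sum to $0$. If $k<\ell$, a random $L\supseteq A$ contains each point outside $A$ with probability $\frac{2^\ell-2^k}{2^n-2^k}$, and the coefficients of these points sum to $-c(A)$. If $k>\ell$, a random $L\subseteq A$ contains each point of $A$ with probability $\frac{2^\ell-1}{2^k-1}$.
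\end{proof}

\section{Proof of Main Result}
\subsection{The Pencil Argument}
A \emph{pencil} consists of subspaces $K\subset U$ of dimensions $\ell-1$ and $\ell+1$, together with an ordering $L_1,L_2,L_3$ of the three $\ell$-dimensional subspaces between them. In this subsection we choose a pencil uniformly at random. Each $L_i$ is then uniform. Given $U$, any two of the $L_i$ form a uniformly random pair of distinct $\ell$-dimensional subspaces of $U$. Given $K$, they form a uniformly random pair of distinct $\ell$-dimensional subspaces containing $K$.

Fix $f$ and $\eta$ as in Lemma~\ref{lem:coarse}. We may assume that $\tau:=\sqrt{\eta}\leq 1/2$, since otherwise the lemma is trivial. For a function $\phi\colon\Gr\to\mathbb{R}$, define the random variable
\[
\Delta\phi=\phi(L_1)+\phi(L_2)+\phi(L_3)-2\mu_K(\phi)-2\mu_U(\phi)+\E[\phi].
\]

\begin{claim}\label{claim:relation}
$\norm{\Delta f}_2\leq 8\eta$.
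\end{claim}
\begin{proof}
The map $\Delta$ is linear and vanishes on constants. Averaging does not increase norms, so $\norm{\Delta\phi}_2\leq 8\norm{\phi}_2$ for all $\phi$. Let $h=P_{=1}f$, and take $c$ from Claim~\ref{claim:averages}. Each point of $K$ lies in all three $L_i$, and every other point of $U$ lies in exactly one. Hence
\[
h(L_1)+h(L_2)+h(L_3)=2c(K)+c(U)=\Bigl(2+\frac{1}{2^{n-\ell}-1}\Bigr)\mu_K(h)+\Bigl(2+\frac{1}{2^{\ell}-1}\Bigr)\mu_U(h).
\]
As $\norm{h}_2\leq 1$, we get $\norm{\Delta h}_2\leq 2(2^{-\ell}+2^{-(n-\ell)})$. The claim follows from $\Delta f=\Delta h+\Delta(f-P_{\leq 1}f)$.
\end{proof}

From now on we abbreviate $\mu_K=\mu_K(f)$, $\mu_U=\mu_U(f)$ and $s=f(L_1)+f(L_2)+f(L_3)$.

\begin{claim}\label{claim:cliques}
For each $i$, both $\norm{f(L_i)-\mu_U}_2^4$ and $\norm{f(L_i)-\mu_K}_2^4$ are at most $12\tau$.
\end{claim}
\begin{proof}
Call a pencil \emph{good} if $|\Delta f|<\tau$ and $|f(L_i)-\mu_K|\leq 1-\tau$ for $i=1,2,3$, and \emph{bad} otherwise. By Claim~\ref{claim:relation} and Markov's inequality, the first condition fails with probability at most $8\tau$. Given $K$, the bit $f(L_i)$ has mean $\mu_K$, so each of the other three conditions fails with probability at most $\tau$. Thus $\Pr[\text{bad}]\leq 11\tau$.

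Consider two good pencils $K\subset U$ and $K'\subset U$ with the same $U$, and let $s,s'$ be their sums. Subtracting their values of $\Delta f$ gives
\begin{equation}\label{eq:two}
s-s'<2(\mu_K-\mu_{K'})+2\tau.
\end{equation}
Suppose that $s-s'\geq 2$. Then $\mu_K-\mu_{K'}>1-\tau$, so $\mu_K>1-\tau$ and $\mu_{K'}<\tau$. Goodness now forces $s=3$ and $s'=0$. This contradicts~\eqref{eq:two}, whose right hand side is at most $3$. Therefore, for each $U$ there is $j\in\{0,1,2\}$ such that $s\in\{j,j+1\}$ for all good pencils with this $U$.

Fix $U$ and its $j$, and write $m=\mu_U$. There are $R=2^{\ell+1}-1$ subspaces of dimension $\ell$ in $U$, so
\[
\E[s\mid U]=3m,\qquad \E[s(s-1)\mid U]=6m\cdot\frac{mR-1}{R-1}=6m^2-\frac{6m(1-m)}{R-1}\geq 6m^2-6\eta.
\]
The quantity $(s-j)(s-j-1)=s(s-1)-2js+j(j+1)$ vanishes on good pencils and never exceeds $6$. Hence
\[
6\Pr[\text{bad}\mid U]+6\eta\geq 6m^2-6jm+j(j+1).
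\]
For $j=0,1,2$ the right hand side equals $6m^2$, $2-6m(1-m)$ and $6(1-m)^2$, respectively. Each of these is at least $6m^2(1-m)^2$; for the middle one, use $m(1-m)\leq 1/4$. Averaging over $U$, we obtain
\[
\norm{f(L_i)-\mu_U}_2^4=\E[\mu_U(1-\mu_U)]^2\leq\E[\mu_U^2(1-\mu_U)^2]\leq 11\tau+\eta\leq 12\tau.
\]
Since $\Delta f$ is symmetric in $\mu_K$ and $\mu_U$, the same argument applies with the roles of $K$ and $U$ exchanged, now with $R=2^{n-\ell+1}-1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:coarse}]
By the definition of $\Delta$,
\[
f(L_1)-\E[f]=2\bigl(f(L_1)-\mu_U\bigr)+\bigl(f(L_2)-\mu_K\bigr)+\bigl(f(L_3)-\mu_K\bigr)-\Delta f.
\]
Taking norms and using the two claims gives $\sqrt{\var(f)}\leq 4(12\tau)^{1/4}+8\eta=O(\eta^{1/8})$.
\end{proof}

\subsection{The Fourth Moment Computation}
Put $\kappa=1-2^{-(n-\ell)}$.

\begin{lemma}\label{lem:fourth}
Let $h\in J_{\leq 1}$ have $\E[h]=0$ and $|\mu_A(h)|\leq\theta$ for all $A\in\mathcal{D}$. Then
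\[
\norm{h}_4^4\leq\kappa^{-4}\bigl(2\theta^2\norm{h}_2^2+9\norm{h}_2^4\bigr).
\]
\end{lemma}
\begin{proof}
Take $c$ from Claim~\ref{claim:averages}, and let $N=2^\ell-1$. Expectations involving $c$ are over independent uniform $x,y,z\in\F_2^n$. Write $\widehat{c}(u)=\E[c(x)(-1)^{u\cdot x}]$ and $S=N\,\E[c(x)^2]$. We have $\widehat{c}(0)=0$, and $c(u^\perp)=2^{n-1}\widehat{c}(u)$ for $u\neq 0$. Applying Claim~\ref{claim:averages} to points and to hyperplanes, we get
\begin{equation}\label{eq:bounds}
|c(x)|\leq\theta/\kappa,\qquad N|\widehat{c}(u)|\leq\theta,\qquad
\norm{h}_2^2=\sum_{x\neq 0}c(x)\,\E[d_x]\,\mu_x(h)\geq\kappa S.
\end{equation}

Let $M\colon\F_2^\ell\to\F_2^n$ be a uniformly random linear map, and let $H=\sum_{v\neq 0}c(Mv)$. The map $M$ is injective with probability at least $1-N2^{-n}\geq\kappa$. Conditioned on this event, its image $L$ is uniform and $H=h(L)$. Therefore
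\[
\kappa\norm{h}_4^4\leq\E[H^4]=\sum_{v_1,\ldots,v_4\neq 0}\E\bigl[c(Mv_1)c(Mv_2)c(Mv_3)c(Mv_4)\bigr].
\]
If some $v_i$ lies outside the span of the other three, then $Mv_i$ is uniform and independent of their images, and the term vanishes. Up to order, the remaining quadruples have one of four forms, where $v,w,t$ are linearly independent:
\[
\begin{array}{lll}
\text{form}&\text{number of terms}&\text{value of each term}\\[2pt]\hline\\[-9pt]
(v,v,v,v)&N&\E[c(x)^4]\\[2pt]
(v,v,w,w)&\leq 3N^2&\E[c(x)^2]^2\\[2pt]
(v,v,w,v+w)&\leq 6N^2&\E[c(x)^2c(y)c(x+y)]\leq\E[c(x)^2]^2\\[2pt]
(v,w,t,v+w+t)&\leq N^3&\E[c(x)c(y)c(z)c(x+y+z)]=\sum_u\widehat{c}(u)^4
\end{array}
\]
The inequality in the third row is Cauchy--Schwarz in $y$. By~\eqref{eq:bounds} and Parseval's identity,
\[
\E[H^4]\leq N\,\E[c(x)^4]+9S^2+N^3\sum_u\widehat{c}(u)^4\leq\kappa^{-2}\theta^2S+9S^2+\theta^2S.
\]
Substituting $S\leq\norm{h}_2^2/\kappa$ completes the proof.
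\end{proof}

\begin{lemma}\label{lem:level}
Let $n-\ell\geq 6$. Suppose that $r\colon\Gr\to\mathbb{Z}$ satisfies $\norm{r}_2^2\leq 0.01$ and $|\mu_A(r)-\E[r]|\leq 0.51$ for all $A\in\mathcal{D}$. Then $\norm{r}_2^2\leq 10\norm{r-P_{\leq 1}r}_2^2$.
\end{lemma}
\begin{proof}
Let $\gamma=\norm{r}_2^2$ and $h=P_{=1}r$. We have $\kappa^4\geq 15/16$ and $\norm{h}_2^2\leq 0.01$, so~\eqref{eq:proj} and Lemma~\ref{lem:fourth} give
\[
\norm{h}_4^4\leq\tfrac{16}{15}\bigl(2\cdot 0.51^2+0.09\bigr)\norm{h}_2^2\leq 0.66\norm{h}_2^2.
\]
As $r$ is integer-valued, $|r|\leq|r|^{4/3}\leq r^2$ pointwise. H\"older's inequality therefore gives
\[
\norm{h}_2^8=\inner{r}{h}^4\leq\E\bigl[|r|^{4/3}\bigr]^3\,\norm{h}_4^4\leq 0.66\,\gamma^3\norm{h}_2^2,
\]
so $\norm{h}_2^2\leq 0.88\gamma$. Also $\E[r]^2\leq\gamma^2\leq 0.01\gamma$. Thus $\norm{r-P_{\leq 1}r}_2^2=\gamma-\E[r]^2-\norm{h}_2^2\geq\gamma/10$.
\end{proof}

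\subsection{The Rounding Argument}
\begin{proof}[Proof of Lemma~\ref{lem:round}]
Let $\mathcal{A}=\mathcal{X}\cup\mathcal{W}$, so that $g=\sum_{A\in\mathcal{A}}d_A$. We first bound $\E[g]$. Let $Z$ be either of the two sums in~\eqref{eq:g}. Its summands are negatively correlated by Claim~\ref{claim:pairs}, so $\var(Z)\leq\E[Z]$. Each summand has $\mu_A(f)-\E[f]\geq 0.45$. By Cauchy--Schwarz,
\[
0.45\,\E[Z]\leq\E\bigl[(f-\E[f])(Z-\E[Z])\bigr]\leq\sqrt{\var(f)\,\E[Z]},
\]
and so $\E[Z]\leq 5\var(f)$. Hence $\E[g]\leq 10\var(f)\leq 10^{-3}$. Using Claim~\ref{claim:pairs} again,
\[
\norm{g-G}_2^2\leq\E[g(g-1)]=\sum_{\substack{A,B\in\mathcal{A}\\ A\neq B}}\E[d_Ad_B]\leq 3\,\E[g]^2\leq 300\var(f)^2.
\]

Now let $r=f-g$. Since $f,g\geq 0$, we have $|\E[r]|\leq 10^{-3}$ and
\[
\norm{r}_2^2\leq\E[f^2]+\E[g^2]\leq\E[f]+\E[g]+3\,\E[g]^2\leq 0.01.
\]
For every $A\in\mathcal{D}$,
\[
\mu_A(r)=\bigl(\mu_A(f)-1_{A\in\mathcal{A}}\bigr)-\sum_{B\in\mathcal{A}\setminus\{A\}}\mu_A(d_B).
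\]
The first term lies in $[-1/2,1/2]$ by the choice of $\mathcal{A}$, and the sum lies in $[0,3\,\E[g]]$ by Claim~\ref{claim:pairs}. Thus $|\mu_A(r)-\E[r]|\leq 0.504$, and Lemma~\ref{lem:level} applies to $r$. Finally, $g\in J_{\leq 1}$, so $r-P_{\leq 1}r=f-P_{\leq 1}f$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:linear}}
Replacing $f$ by $1-f$ changes neither $\var(f)$ nor $\norm{f-P_{\leq 1}f}_2$. We may therefore assume that $\E[f]\leq 1/2$, and so $\E[f]\leq 2\var(f)$. By Lemma~\ref{lem:coarse},
\begin{equation}\label{eq:small}
\var(f)=O\bigl((\sqrt{\eps}+2^{-T})^{1/4}\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\eps\leq\delta/10$ and $T\geq 6$ so that the bound in~\eqref{eq:small} is at most $\min(\delta,10^{-4}/2)$. Then $\var(f)\leq\delta$ and $\E[f]\leq 10^{-4}$, and Lemma~\ref{lem:round} gives the remaining assertions.
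\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
By~\eqref{eq:small}, there are absolute constants $\eps_0\in(0,1/20]$ and $T_0$ such that Lemma~\ref{lem:round} applies whenever $\eps\leq\eps_0$ and $T\geq T_0$. It gives $\norm{f-g}_2^2\leq 10\eps\var(f)$ and the bound on $\norm{g-G}_2^2$, so it remains to improve~\eqref{eq:small}. As $f-g$ is integer-valued, $\E[g]\geq\E[f]-\norm{f-g}_2^2\geq\var(f)/2$. Hence one of the two sums $Z$ in~\eqref{eq:g} has $\E[Z]\geq\var(f)/4$. Its summands have a common mean $p\leq 2^{-T}$. Pointwise $Z(Z-1)\leq g(g-1)\leq 2(f-g)^2$, so the lower bound in Claim~\ref{claim:pairs} gives
\[
\tfrac12\E[Z]\bigl(\E[Z]-p\bigr)\leq\E[Z(Z-1)]\leq 20\eps\var(f)\leq 80\eps\,\E[Z].
\]
Therefore $\var(f)\leq 4\,\E[Z]\leq 640\eps+4\cdot 2^{-T}$. It now suffices to take $\eps=\min(\eps_0,\delta/1280)$ and $T=\max(T_0,\lceil\log_2(8/\delta)\rceil)$.
\end{proof}

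\section{Discussion and Open Problems}
Both parameters in Theorem~\ref{thm:linear} are optimal up to the implied constants. The function $1_{L\subseteq W}$ has degree $1$ and variance $\Theta(2^{-\ell})$, so $T\geq\log_2(1/\delta)-O(1)$ is necessary. Next, let $g$ be a sum of point indicators with $\E[g]=m\leq 1/2$, and let $f=\min(g,1)$. By Claim~\ref{claim:pairs}, $\norm{f-g}_2^2\leq m^2$ and $\var(f)=\Theta(m)$. So $f$ satisfies the hypothesis with $\eps=O(m)$, and $\eps=O(\delta)$ is necessary as well.

The case in which one of $\ell$ and $n-\ell$ is small was left open in~\cite{FLM}. Lemma~\ref{lem:round} covers functions of small measure for every $\ell\geq 2$, provided that $n-\ell\geq 6$. Lemma~\ref{lem:coarse} does not give small measure in this range, and it cannot, as the example $1_{L\subseteq W}$ shows.

It is remarked in~\cite{FLM} that their proof extends to other finite fields. Our pencil argument uses the fact that a pencil has only three members, and we have not extended it beyond $\F_2$. It would also be interesting to know whether a local argument of this kind can replace the density Hales--Jewett theorem in the sparsity result of~\cite{FI26} for higher degrees.

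\end{document}
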